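\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\vec}{\bm}

\begin{document}
\title{The Sample Complexity of Tyler's M-estimator under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
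\maketitle

\begin{abstract}
Tyler's M-estimator is routinely applied to heavy-tailed time series, but its finite-sample theory assumes independent observations. We study observations obtained from a correlated Gaussian sequence by multiplying each term by an arbitrary scalar. For stationary sequences we determine the sample complexity in spectral norm up to logarithmic factors. It is governed by one number, the norm $\rho$ of the expected Gram matrix of the whitened Gaussian vectors. The error is $O(\sqrt{\rho/n}\,\log n)$ once $n$ exceeds $\rho$ by a polylogarithmic factor, and the estimator fails once $\rho$ exceeds $n$ by a logarithmic factor. No mixing condition is imposed. For example, overlapping windows of a single signal are, up to logarithms, as good as independent samples.

The proof shows that every jointly Gaussian frame with a small expected Gram matrix is a quantum expander, and upgrades this to a contraction property in spectral norm. It follows that Tyler's estimator has the same error, up to constants, as an oracle that knows the true shape, and that Tyler's iterative procedure converges linearly from any starting point.
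\end{abstract}

\section{Introduction}

The shape matrix $\Sigma$ of an elliptical distribution describes its geometry even when the distribution has no moments. Tyler \cite{Tyler} proposed to estimate it from $x_1,\dots,x_n\in\RR^p$ by solving
\begin{equation}\label{eq:tyler}
\frac pn\sum_{t=1}^n\frac{x_tx_t^\top}{x_t^\top\hS^{-1}x_t}=\hS,\qquad \tr\hS=p .
\end{equation}
We say that $\hS$ \emph{exists} if there is exactly one positive definite solution. Rescaling individual samples does not change the equation, and this is why the estimator tolerates heavy tails.

For independent samples the estimator is well understood. Following Frobenius norm bounds of Soloveychik and Wiesel \cite{SW}, Franks and Moitra \cite{FM} identified \eqref{eq:tyler} as an operator scaling problem. Using quantum expansion and a theorem of Kwok, Lau and Ramachandran \cite{KLR}, they proved that $O(p\log^2p/\eps^2)$ samples give error $\eps$ in spectral norm and that Tyler's iteration converges linearly. Lau and Ramachandran \cite{LR} removed the logarithms. Other work compares the estimator with a sample covariance matrix \cite{Dumbgen,ZCS,RKN}.

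All of these results assume independence. The signals to which the estimator is applied in array processing \cite{OTKP} and finance are correlated in time, and the sample vectors are often overlapping windows of one record. Bounds for correlated data are available for the sample covariance matrix (see, e.g., \cite{CZL}), but Tyler's estimator is defined only implicitly, and the known proofs of expansion rest on union bounds that use independence. To our knowledge, the following questions have been open.
\begin{enumerate}
\item How many dependent samples does Tyler's estimator need, and which feature of the dependence decides this?
\item Does dependence cost the estimator more than it costs an oracle that knows $\Sigma$?
\item Does Tyler's iteration still converge quickly?
\end{enumerate}

We answer them in the following model. Throughout, $p\ge2$, $n\geq 3$, $L=\log n$, and $\|\cdot\|$ is the spectral norm. The letters $C,c$ denote positive absolute constants whose values may change between occurrences, and $a\lesssim b$ means $a\le Cb$. In the \emph{Gaussian model},
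\begin{equation}\label{eq:model}
x_t=r_t\,\Sigma^{1/2}g_t,\qquad t\in[n],
\end{equation}
where $\Sigma\succ0$ and $g_1,\dots,g_n$ are jointly Gaussian, each with law $N(0,I_p)$. The nonzero scalars $r_t$ are arbitrary and may depend on all of the $g_s$. Independent elliptical samples are the special case of independent $g_t$. Let $G$ be the $p\times n$ matrix with columns $g_t$, and put
\[
\Psi=\EE\,G^\top G,\qquad \rho=\|\Psi\|,\qquad \kappa=\|\Cov(\operatorname{vec}G)\|,\qquad \nu=\max\{\rho,\kappa\}.
\]
Independent samples have $\rho=p$ and $\kappa=1$. We always have $\rho\geq p$, and if $(g_t)$ is stationary then $\nu=\rho$ (Lemma~\ref{lem:parameters}). We measure error by $\|W-I_p\|$, where
\[
W=\frac{p\,\Sigma^{-1/2}\hS\,\Sigma^{-1/2}}{\tr(\Sigma^{-1}\hS)}.
\]

Our main theorem determines the sample complexity of every stationary sequence up to logarithmic factors.

\begin{thm}[Sample complexity]\label{thm:main}
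In the Gaussian model the following hold.
\begin{enumerate}
\item If $n\ge C\nu L^6$, then with probability at least $1-n^{-5}$ the estimator exists and
\[\|W-I_p\|\le CL\sqrt{\nu/n}.\]
If $(g_t)$ is stationary, then $\nu=\rho$.
\item For every $n$, the probability that the estimator exists and $\|W-I_p\|\le1/2$ is at most
\[C\sqrt{\frac{n(1+L/p)}{\rho}}+n^{-5}.\]
\end{enumerate}
\end{thm}

One might expect a correlation time of $m$ to multiply the sample complexity by $m$. The theorem shows that this can be far too pessimistic. One slow coordinate among $p$ costs about $p+m$ samples rather than $pm$. Windows of length $p$ that slide by one step cost about $p$ samples rather than $p^2$. See Section~\ref{sec:model} for these examples.

To address the second question, let $v_t=g_t/|g_t|$ and define
\[
M=\frac pn\sum_{t=1}^nv_tv_t^\top,\qquad S=\frac1n\sum_{t=1}^ng_tg_t^\top .
\]
An oracle that knows $\Sigma$ can form $M$. An oracle that also knows the $r_t$ can form $S$.

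\begin{thm}[Comparison with the oracle]\label{thm:oracle}
In the Gaussian model, suppose that $n\ge C\nu L^6$ or that $n\ge C\rho L^{12}$. With probability at least $1-n^{-5}$, the following holds. If $\eps:=\|M-I_p\|\le c$, then the estimator exists,
\[
\frac{\eps}{C}\le\|W-I_p\|\le C\eps,\qquad\text{and}\qquad \|W-M\|\le C\left(\eps+L^2\Big(\frac\rho n+\frac1p\Big)^{1/3}\right)\eps .
\]
If $n\geq C\nu L^6$, then on the same event $\|M-S\|\le C\sqrt{\kappa L/n}$.
\end{thm}

In particular, if $\eps\to 0$ and both $p$ and $n/\rho$ grow faster than the stated powers of $L$, then the errors of Tyler's estimator and of $M$ agree to first order.

For weak dependence we have a bound without logarithms, which does not need Gaussian structure. Call random elements $y_1,\dots,y_n$ \emph{$\kappa$-H\"older}, for $\kappa\geq1$, if for all nonnegative measurable functions $f_t$,
\begin{equation}\label{eq:holder}
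\EE\prod_tf_t(y_t)\le\prod_t\big(\EE f_t(y_t)^\kappa\big)^{1/\kappa}.
\end{equation}
By H\"older's inequality, this holds if the $y_t$ can be partitioned into $\kappa$ families, each consisting of independent elements. It also holds in the Gaussian model with the $\kappa$ defined above (Theorem~\ref{thm:cdp}).

\begin{thm}[Weak dependence]\label{thm:weak}
Let $x_t=r_t\Sigma^{1/2}v_t$, where each $v_t$ is uniform on the unit sphere, $(v_t)$ is $\kappa$-H\"older, and the $r_t\ne0$ are arbitrary. If $0<\eps\le c$ and $n\ge C\kappa p/\eps^2$, then with probability at least $1-C\exp(-cn\eps^2/\kappa)$ the estimator exists and $\|W-I_p\|\le\eps$.
\end{thm}

The case $\kappa=1$ is the theorem of \cite{LR}. Finally, we turn to computation. Tyler's iterative procedure repeatedly replaces $\hS$ by the left side of the first equation in \eqref{eq:tyler}. Let
\[d(A,B)=\log\frac{\lambda_{\max}(B^{-1}A)}{\lambda_{\min}(B^{-1}A)}\]
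be Hilbert's projective metric on positive definite matrices.

\begin{thm}[Iterative procedure]\label{thm:iteration}
With the probabilities stated in Theorems~\ref{thm:main}(1) and~\ref{thm:weak}, and under their respective hypotheses, the following also holds. For every $\Sigma_0\succ0$ and $\zeta\in(0,1)$, Tyler's procedure started at $\Sigma_0$ satisfies $d(\Sigma_T,\hS)\le\zeta$ for all
\[T\ge C\big(1+d(\Sigma_0,\Sigma)+\log(1/\zeta)\big).\]
\end{thm}

For $\Sigma_0=I_p$, the term $d(\Sigma_0,\Sigma)$ is the logarithm of the condition number of $\Sigma$.

\begin{rem}[Error metric and optimality]
Suppose $\tr\Sigma=p$ and $e=\|W-I_p\|\le1/2$. Comparing traces shows that $\Sigma^{-1/2}\hS\Sigma^{-1/2}=\alpha W$ with $\alpha=1+O(e)$. Hence the error $\|I_p-\Sigma^{1/2}\hS^{-1}\Sigma^{1/2}\|$ used in \cite{FM,LR} is $O(e)$.

Next, let $m$ divide $n$, and repeat $n/m$ independent Gaussians periodically. This sequence is stationary, with $\kappa=m$ and $\rho=pm$. By the standard lower bound for independent Gaussian samples, when $\rho\le n$ no estimator has worst-case error of smaller order than $\sqrt{pm/n}=\sqrt{\rho/n}$. So the rate in Theorem~\ref{thm:weak} is minimax optimal, and the rate in Theorem~\ref{thm:main} is minimax optimal up to one logarithm.
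\end{rem}

\begin{rem}[What is not proved]
We do not determine the right power of $L$ in the threshold. For nonstationary sequences with $\kappa\gg\rho$, the two parts of Theorem~\ref{thm:main} do not match, and Theorem~\ref{thm:oracle} only reduces the question to the explicit matrix $M$. The bounds in terms of $\rho$ use joint Gaussianity in an essential way.
\end{rem}

\section{Dependent samples and operator scaling}

We first compute the dependence parameters in some examples. We then recall the link with operator scaling and state the three technical results from which the main theorems follow.

\subsection{Dependent elliptical samples}\label{sec:model}

Suppose $(g_t)$ is stationary with matrix spectral density $f$, so that $\EE g_sg_t^\top=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(s-t)\omega}f(\omega)\,d\omega$. Then $\Psi$ is the Toeplitz matrix with symbol $\tr f$, and
\[\rho\le\sup_\omega\tr f(\omega).\]
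Thus $\rho$ is at most the peak total power of the whitened process. Theorem~\ref{thm:main} does not require that a density exist.

\begin{exa}[A persistent factor]
Let the first coordinate of $g_t$ be an autoregression with correlations $(1-1/m)^{|s-t|}$, and let the other coordinates be independent white noise. Then $\rho\le p+2m$, while $\kappa$ is of order $m$ for $n\geq m$. So $(p+m)L^6$ samples suffice up to a constant. Theorem~\ref{thm:weak} alone would require $pm$.
\end{exa}

\begin{exa}[Overlapping windows]
Let $(y_t)$ be a centered stationary scalar Gaussian process whose spectral density $h$ takes values in $[h_-,h_+]$, with $h_->0$. Let $x_t=r_t(y_{t+1},\dots,y_{t+p})^\top$, and let $\Sigma\succeq h_-I_p$ be the covariance of one window. With $e_\omega=(e^{ij\omega})_{j\le p}$, we have
\[\tr f(\omega)=h(\omega)\,e_\omega^*\Sigma^{-1}e_\omega\le p\,h_+/h_-.\]
So $\rho=O(p)$ when $h_+/h_-$ is bounded, although consecutive samples share all but one of their Gaussian variables. Already for white noise, $\kappa\ge p/2$ when $n\ge2p$.
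\end{exa}

\begin{exa}[Autoregression without moments]\label{exa:ar}
Let $x_0=0$ and $x_t=ax_{t-1}+R_t\Sigma^{1/2}\xi_t$. Here $|a|<1$, the $\xi_t$ are independent standard Gaussian vectors, and the $R_t>0$ are independent of $(\xi_t)$. Assume that $\Pr[R_t\notin[1/s,s]]\le s^{-\alpha}$ for all $s\geq s_0$, where $0<\alpha\le1$. This covers multivariate Cauchy innovations. Conditionally on $(R_t)$, the data follow the Gaussian model. For $n\ge s_0$, with probability at least $1-1/n$,
\[\kappa\lesssim\frac{L}{\alpha(1-|a|)};\]
see Appendix~\ref{sec:parameters}. Theorem~\ref{thm:weak} then gives error of order $\sqrt{pL/(\alpha(1-|a|)n)}$.
\end{exa}

\subsection{Operator scaling}

For unit vectors $\vec v=(v_1,\dots,v_n)$, consider the completely positive map $\Phi(Z)=\diag(\ip{v_t}{Zv_t})$ and its adjoint $\Phi^*$. Define
\[
\cT(Y)=\frac pn\Phi^*\big(\Phi(Y^{-1})^{-1}\big)=\frac pn\sum_t\frac{v_tv_t^\top}{\ip{v_t}{Y^{-1}v_t}},
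\qquad
\cK(Z)=\frac pn\Phi^*\Phi(Z)=\frac pn\sum_t\ip{v_t}{Zv_t}\,v_tv_t^\top .
\]
The map $\cT$ is Tyler's iteration on $\vec v$. As observed in \cite{FM}, it is also Sinkhorn's algorithm for $\Phi$. Its derivative at $I_p$ is $\cK$, and $\cT(I_p)=\cK(I_p)=M$.

Quantum expansion asks that $\Phi$ contract traceless matrices in Frobenius norm. We need a counterpart in spectral norm. For symmetric $Z$, write $\osc(Z)=\lambda_{\max}(Z)-\lambda_{\min}(Z)$. This seminorm satisfies $\osc(Z)\le2\|Z\|$, and also $\|Z\|\le\osc(Z)$ when $\tr Z=0$.

\begin{dfn}[Oscillation coefficient]
Let $\tau(\vec v)$ be the least $\tau\geq0$ such that $\osc(\cK(Z))\le\tau\osc(Z)$ for all traceless symmetric $Z$.
\end{dfn}

This is a noncommutative Dobrushin coefficient in the sense of \cite{GQ}. It is closely related to the $\infty$-expansion of \cite{LR}, which controls $\sum_ty_tv_tv_t^\top$ for \emph{every} bounded weight vector $y$ with sum zero. That condition amounts to a lower frame bound for every half of the samples, and we do not know how to verify it under strong dependence. The coefficient $\tau$ involves only weights of the form $\ip{v_t}{Zv_t}$. We will see that in high dimension it can be controlled by upper bounds alone.

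\subsection{Technical contributions}

The first ingredient is deterministic. Its error bound has the same form as the scaling bound that \cite{LR} proves under $\infty$-expansion.

\begin{thm}\label{thm:scaling}
Suppose $\tau=\tau(\vec v)\le1-\delta$ with $0<\delta\le1$, and $\eps=\|M-I_p\|\le c\delta^2$. Then $\cT$ has a unique fixed point $W\succ0$ of trace $p$. It satisfies
\[
\|W-I_p\|\lesssim\frac\eps\delta,\qquad\|W-M\|\lesssim\frac{\tau\eps}\delta+\frac{\eps^2}{\delta^2}.
\]
Moreover, for every $Y\succ0$, with $D=d(Y,W)$,
\begin{equation}\label{eq:progress}
d(\cT(Y),W)\le D-c\delta\min\{D,\delta\}.
\end{equation}
\end{thm}

The second ingredient bounds $\tau$. Part (2) is the main probabilistic result of the paper. It involves the dependence only through $\rho$.

\begin{thm}\label{thm:expansion}
There are absolute constants $\delta_0,C_1>0$ such that the following hold.
\begin{enumerate}
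\item Let $\vec v$ be as in Theorem~\ref{thm:weak} and $n\ge C\kappa p$. Then $\tau(\vec v)\le1-\delta_0$ with probability at least $1-C\exp(-cn/\kappa)$.
\item In the Gaussian model, let $p\ge C_1L^6$ and $n\ge C_1\rho L^6$. With probability at least $1-3n^{-10}$,
\[
\tau(\vec v)\le CL^2\Big(\frac\rho n+\frac1p\Big)^{1/3}(1+\|M\|).
\]
The right side is at most $1/2$ when $\|M\|\le2$.
\end{enumerate}
\end{thm}

The third ingredient shows that the frame is nearly balanced.

\begin{thm}\label{thm:balance}
In the Gaussian model, let $n\ge C\nu L^2$. With probability at least $1-Cn^{-10}$,
\[
\|S-I_p\|\lesssim L\Big(\sqrt{\frac\rho n}+\frac\kappa n\Big)\qquad\text{and}\qquad\|M-S\|\lesssim\sqrt{\frac{\kappa L}n}.
\]
\end{thm}

\subsection{Organization of the paper}

Section~\ref{sec:samples} deduces the theorems of the introduction from these three results. Section~\ref{sec:sinkhorn} proves Theorem~\ref{thm:scaling}, and Section~\ref{sec:random} proves Theorems~\ref{thm:expansion} and~\ref{thm:balance}. The appendix compares the parameters $\rho$ and $\kappa$.

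\section{Sample complexity bounds via expansion}\label{sec:samples}

As usual, equivariance removes $\Sigma$ and the scalars $r_t$ from the analysis.

\begin{obs}\label{obs:equivariance}
One step of Tyler's procedure on $x_1,\dots,x_n$ sends $\Sigma^{1/2}Y\Sigma^{1/2}$ to $\Sigma^{1/2}\cT(Y)\Sigma^{1/2}$. Hence $\hS$ exists if and only if $\cT$ has a unique fixed point of trace $p$, and that fixed point is the matrix $W$ of the introduction. The metric $d$ is invariant under congruence and under rescaling of either argument.
\end{obs}

The lower bounds come from a converse to Theorem~\ref{thm:scaling}, which needs no expansion.

\begin{lem}\label{lem:converse}
If $\cT(W)=W$ and $e=\|W-I_p\|\le1/2$, then $\|M-I_p\|\le4e$.
\end{lem}
\begin{proof}
Each weight $1/\ip{v_t}{W^{-1}v_t}$ lies in $[1-e,1+e]$, so $(1-e)M\preceq W\preceq(1+e)M$. Therefore the eigenvalues of $M$ lie between $\frac{1-e}{1+e}$ and $\frac{1+e}{1-e}$.
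\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Put $\eta=\rho/n+1/p$. We claim that, except with probability $Cn^{-10}$, the condition $\eps\le c$ implies
\begin{equation}\label{eq:tau}
\tau(\vec v)\le1-\min\{\delta_0,1/2\}\qquad\text{and}\qquad\tau(\vec v)\lesssim L^2\eta^{1/3}.
\end{equation}
If $p\ge C_1L^6$, this is Theorem~\ref{thm:expansion}(2).

Suppose instead that $p<C_1L^6$. Lemma~\ref{lem:parameters} gives $\kappa\le\rho p$, so either hypothesis on $n$ makes $n/\kappa$ at least a large multiple of $L^6$. Theorems~\ref{thm:cdp} and~\ref{thm:expansion}(1) then give the first bound in \eqref{eq:tau}. The second follows from the first, because $L^2\eta^{1/3}\ge C_1^{-1/3}$.

Given \eqref{eq:tau}, Theorem~\ref{thm:scaling} with constant $\delta$ yields existence and both upper bounds. Lemma~\ref{lem:converse} yields the lower bound. The last assertion is part of Theorem~\ref{thm:balance}. Either hypothesis forces $n$ to exceed a large constant, so the total failure probability is at most $n^{-5}$.
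\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), Theorem~\ref{thm:balance} gives $\|M-I_p\|\lesssim L\sqrt{\nu/n}$, which is smaller than $c$. Now apply \eqref{eq:tau} and Theorem~\ref{thm:scaling}. The statement about stationary sequences is Lemma~\ref{lem:parameters}.

For (2), with probability at least $1-n^{-5}$ we have $\max_t|g_t|^2\lesssim p+L$. If also $\|W-I_p\|\le1/2$, then $\|M\|\le3$ by Lemma~\ref{lem:converse}, and so
\[
\|G\|^2\le\frac np\,\|M\|\max_t|g_t|^2\lesssim n(1+L/p).
\]
Let $b$ be a top unit eigenvector of $\Psi$. The Gaussian vector $Gb$ has covariance eigenvalues $\lambda_i\ge0$ with sum $\rho$. For any $s>0$,
\[
\Pr[\|G\|^2\le s]\le e\,\EE e^{-|Gb|^2/s}=e\prod_i(1+2\lambda_i/s)^{-1/2}\le e\,(1+2\rho/s)^{-1/2}.
\]
Take $s=Cn(1+L/p)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:weak} and~\ref{thm:iteration}]
Under the hypotheses of Theorem~\ref{thm:weak}, inequality \eqref{eq:Mweak} below gives $\|M-I_p\|\le c\eps$, and Theorem~\ref{thm:expansion}(1) gives $\tau(\vec v)\le1-\delta_0$. Both hold with the required probability, and Theorem~\ref{thm:scaling} completes the proof of Theorem~\ref{thm:weak}.

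In both settings of Theorem~\ref{thm:iteration}, we have applied Theorem~\ref{thm:scaling} with constant $\delta$. The initial distance to $\hS$ is at most $d(\Sigma_0,\Sigma)+O(1)$. By \eqref{eq:progress}, each step lowers the distance by a constant until it falls below $\delta$. After that, each step lowers it by a constant factor.
\end{proof}

\section{Fast Sinkhorn in Hilbert's metric}\label{sec:sinkhorn}

This section proves Theorem~\ref{thm:scaling}. Hilbert's metric is a classical tool for matrix scaling \cite{FL}, and a related metric is used for robust scatter estimators in \cite{LC}. We show that $\cT$ never expands this metric and that it contracts near $I_p$. These two facts together give global convergence. Throughout the section $\eps\le1/4$, so $\cT$ maps positive definite matrices to positive definite matrices.

Define the \emph{speed} of a smooth curve $Y_s\succ0$ to be $\osc(Y_s^{-1/2}\dot Y_sY_s^{-1/2})$, and its \emph{length} to be the integral of its speed.

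\begin{lem}\label{lem:length}
The distance $d$ between the endpoints of a curve is at most its length. For $A,B\succ0$ and $Z=\log(A^{-1/2}BA^{-1/2})$, the curve $A^{1/2}e^{sZ}A^{1/2}$, $s\in[0,1]$, joins $A$ to $B$ at constant speed $d(A,B)$.
\end{lem}
\begin{proof}
If $\alpha_sY_s\preceq\dot Y_s\preceq\beta_sY_s$, then the derivative of $\log\ip u{Y_su}$ lies in $[\alpha_s,\beta_s]$ for every $u\neq0$. Integrating gives $e^{\int\alpha}Y_0\preceq Y_1\preceq e^{\int\beta}Y_0$, which proves the first claim. For the second, $Y_s^{-1}\dot Y_s$ is similar to $Z$, and $\osc(Z)=d(A,B)$.
\end{proof}

We call the curve in the lemma the \emph{segment} from $A$ to $B$.

\begin{lem}\label{lem:speed}
Applying $\cT$ to a curve does not increase its speed. At a point $Y$ with $d(Y,I_p)\le r\le1/8$, it multiplies the speed by at most $\tau+C(r+\eps)$.
\end{lem}
\begin{proof}
Let $w_t=1/\ip{v_t}{Y^{-1}v_t}$. If $Y^{-1/2}\dot YY^{-1/2}=Z$, then the speed of the image curve is $\osc(J_Y(Z))$, where
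\[
J_Y(Z)=\cT(Y)^{-1/2}\Big(\frac pn\sum_tw_t^2\,\ip{v_t}{Y^{-1/2}ZY^{-1/2}v_t}\,v_tv_t^\top\Big)\cT(Y)^{-1/2}.
\]
The linear map $J_Y$ preserves the semidefinite order, and $J_Y(I_p)=I_p$. Hence it does not increase $\osc$.

For the second claim, rescaling $Y$ does not change $J_Y$, so we may assume $\|Y-I_p\|\le2r$. Adding a multiple of $I_p$ to $Z$ changes neither speed, so we may also assume $\tr Z=0$. The coefficient of $v_tv_t^\top$ above is $\ip{v_t}{Zv_t}+O(r\|Z\|)$. The matrices $v_tv_t^\top$ are positive semidefinite and $\|M\|\le2$, so the term in parentheses is within $O(r\|Z\|)$ of $\cK(Z)$ in spectral norm. For the same reason $\|\cK(Z)\|\le2\|Z\|$ and $\|\cT(Y)-I_p\|\lesssim r+\eps$. Therefore
\[\|J_Y(Z)-\cK(Z)\|\lesssim(r+\eps)\|Z\|\le(r+\eps)\osc(Z),\]
and the claim follows from the definition of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Choose $r=c_1\delta$, with $c_1$ small enough that $\cT$ multiplies speeds by at most $1-\delta/2$ on the ball $\mathcal B=\{Y:d(Y,I_p)\le r\}$. Take the constant in the hypothesis $\eps\le c\delta^2$ small enough that $6\eps/\delta\le r/2$.

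\emph{Existence.} Let $Y_k=\cT^k(I_p)$, so that $d(Y_0,Y_1)=d(I_p,M)\le3\eps$. We claim that $d(Y_k,Y_{k+1})\le3\eps(1-\delta/2)^k$. If this holds for all indices up to $k$, then the segment from $Y_k$ to $Y_{k+1}$ stays within distance $6\eps/\delta$ of $I_p$, and so lies in $\mathcal B$. Applying $\cT$ to this segment proves the claim for $k+1$.

Hence the $Y_k$, rescaled to have trace $p$, converge to some $W\succ0$ with $d(W,I_p)\le6\eps/\delta$ and $\cT(W)=\alpha W$ for a scalar $\alpha$. Since $\tr(W^{-1}\cT(W))=p$, we get $\alpha=1$. Since $\tr W=p$, we get $\|W-I_p\|\le e^{d(W,I_p)}-1\lesssim\eps/\delta$.

\emph{Convergence and uniqueness.} The segment from $W$ to $Y$ has length $D$, and its initial part of length $\min\{D,r/2\}$ lies in $\mathcal B$. Its image under $\cT$ joins $W$ to $\cT(Y)$ and has length at most $D-\frac\delta2\min\{D,r/2\}$. This proves \eqref{eq:progress}, which implies that every fixed point is a multiple of $W$.

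\emph{Comparison with $M$.} Write $W=I_p+Z$, so that $\tr Z=0$. Then
\[1/\ip{v_t}{W^{-1}v_t}=1+\ip{v_t}{Zv_t}+O(\|Z\|^2),\]
and hence $\|W-M-\cK(Z)\|\lesssim\|Z\|^2$. The matrix $W-M$ is traceless, so
\[\|W-M\|\le\osc(W-M)\le2\tau\|Z\|+C\|Z\|^2.\qedhere\]
\end{proof}

\section{Expansion for dependent unit vectors}\label{sec:random}

We now prove Theorems~\ref{thm:expansion} and~\ref{thm:balance}. We use standard facts about nets, subexponential variables and Gaussian concentration freely; see \cite{Vershynin}.

\subsection{Probabilistic preliminaries}

The first tool is a form of the Brascamp--Lieb inequality.

\begin{thm}[{\cite[Theorem 1(i)]{CDP}}]\label{thm:cdp}
Let $g_1,\dots,g_n$ be jointly Gaussian, each with law $N(0,I_p)$. If their joint covariance matrix is at most $\kappa I_{np}$, then they are $\kappa$-H\"older.
\end{thm}

Under \eqref{eq:holder}, the usual tail bounds hold with $n$ replaced by $n/\kappa$.

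\begin{lem}\label{lem:bernstein}
Let $y_1,\dots,y_n$ be identically distributed and $\kappa$-H\"older. If $h(y_1)$ has subexponential norm at most $K$, then for all $s>0$,
\[
\Pr\Big[\Big|\frac1n\sum_th(y_t)-\EE h(y_1)\Big|>sK\Big]\le2\exp\Big(-\frac{cn}\kappa\min\{s,s^2\}\Big).
\]
Suppose instead that $h$ takes values in the symmetric $p\times p$ matrices, and that $\ip u{h(y_1)u}$ has subexponential norm at most $K$ for every unit vector $u$. Then the same bound holds in spectral norm, with an extra factor $9^p$ on the right.
\end{lem}
\begin{proof}
Center $h$. For $|\lambda|\le c/(\kappa K)$, inequality \eqref{eq:holder} gives
\[\EE e^{\lambda\sum_th(y_t)}\le\big(\EE e^{\lambda\kappa h(y_1)}\big)^{n/\kappa}\le e^{Cn\kappa\lambda^2K^2}.\]
Apply Markov's inequality and optimize over $\lambda$. For matrices, take a union bound over a $1/4$-net of the sphere.
\end{proof}

For $v$ uniform on the sphere, $p\ip uv^2$ has mean $1$ and subexponential norm $O(1)$. So in the setting of Theorem~\ref{thm:weak}, for $s\le1$ and $n\ge C\kappa p/s^2$,
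\begin{equation}\label{eq:Mweak}
\Pr[\|M-I_p\|>s]\le2\exp(-cns^2/\kappa).
\end{equation}

The second tool is the noncommutative Khintchine inequality.

\begin{thm}[{\cite[Theorem 4.1.1]{Tropp}}]\label{thm:nck}
Let $H=\sum_k\gamma_kH_k$, where the $H_k$ are fixed $d_1\times d_2$ matrices and the $\gamma_k$ are independent standard Gaussians or independent random signs. Put $\sigma^2=\max\{\|\EE HH^\top\|,\|\EE H^\top H\|\}$. Then $\Pr[\|H\|\ge s]\le(d_1+d_2)e^{-s^2/2\sigma^2}$.
\end{thm}

Fix $q=10L$. For a random matrix $H$, write $[H]_q=(\EE\|H\|^q)^{1/q}$. By Markov's inequality, $\|H\|\le e[H]_q$ with probability at least $1-n^{-10}$. Theorem~\ref{thm:nck} gives
\begin{equation}\label{eq:nck}
[H]_q\lesssim\sqrt L\,\sigma\qquad\text{whenever }d_1,d_2\le n^3 .
\end{equation}

In the Gaussian model we assume from now on that $p\le\rho\le n$, as is the case in both theorems. Let $\gamma$ be a standard Gaussian vector in $\RR^N$, with $N\le np\le n^2$, and write
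\[
G=\sum_{k=1}^N\gamma_kA_k,\qquad g_t=B_t\gamma .
\]
Thus column $t$ of $A_k$ is column $k$ of $B_t$, and
\begin{equation}\label{eq:AB}
\sum_kA_kA_k^\top=nI_p,\qquad\sum_kA_k^\top A_k=\Psi,\qquad B_tB_t^\top=I_p,\qquad\Big\|\sum_tB_t^\top B_t\Big\|=\kappa .
\end{equation}
In particular, \eqref{eq:nck} gives $[G]_q\lesssim\sqrt{Ln}$. Primes will denote independent copies.

The last tool is the standard decoupling inequality: for a matrix-valued bilinear form $Q$,
\begin{equation}\label{eq:decouple}
[\,Q(\gamma,\gamma)-\EE Q(\gamma,\gamma)\,]_q\le2\,[\,Q(\gamma,\gamma')\,]_q .
\end{equation}
Indeed, by Jensen's inequality the left side is at most $[Q(\gamma,\gamma)-Q(\gamma',\gamma')]_q$. This difference equals $Q(\gamma_+,\gamma_-)+Q(\gamma_-,\gamma_+)$, where $\gamma_\pm=(\gamma\pm\gamma')/\sqrt2$ are independent standard Gaussians.

\subsection{Weakly dependent unit vectors}

Under weak dependence we bound $\tau$ by a Doeblin argument.

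\begin{proof}[Proof of Theorem~\ref{thm:expansion}(1)]
For unit vectors $u,u'$, let
\[h_{u,u'}(v)=\sqrt p\,\min\{|\ip uv|,|\ip{u'}v|\}.\]
There is an absolute constant $a>0$ such that $\Pr[\sqrt p\,|\ip u{v_t}|\le a]\le1/4$. Hence $\EE h_{u,u'}(v_t)\ge c_0:=a/2$. Apply Lemma~\ref{lem:bernstein} to every pair of points in a $(c_0/16)$-net of the sphere, and apply \eqref{eq:Mweak}. Since there are $e^{O(p)}$ pairs, with probability at least $1-C\exp(-cn/\kappa)$ we have $\frac1n\sum_th_{u,u'}(v_t)\ge c_0/2$ for all such pairs, and $\eps:=\|M-I_p\|\le c_0^2/96$.

By Cauchy--Schwarz, moving $u$ by a distance $\theta$ changes this average by at most $\theta\|M\|^{1/2}$, and likewise for $u'$. So the average is at least $c_0/4$ for all unit vectors $u,u'$. Put $b_t=\frac pn\ip u{v_t}^2$ and $b'_t=\frac pn\ip{u'}{v_t}^2$. Another application of Cauchy--Schwarz gives
\[\sum_t\min\{b_t,b'_t\}\ge c_0^2/16.\]

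Now let $Z$ be traceless with $\osc(Z)=1$, and let $\alpha=\lambda_{\min}(Z)\in[-1,0]$. Then $a_t=\ip{v_t}{Zv_t}-\alpha$ lies in $[0,1]$. Take $u$ and $u'$ to be top and bottom eigenvectors of $\cK(Z)$. Both $\sum_tb_t$ and $\sum_tb_t'$ are within $\eps$ of $1$, so
\[
\osc(\cK(Z))=\sum_t(a_t+\alpha)(b_t-b'_t)\le\sum_t\big(b_t-\min\{b_t,b'_t\}\big)+2\eps\le1-\frac{c_0^2}{16}+3\eps .
\]
We may therefore take $\delta_0=c_0^2/32$.
\end{proof}

\subsection{Correlated Gaussian frames}

The preceding argument needs $n\gtrsim\kappa p$, which can be $p$ times larger than the true threshold. To do better, we prove two estimates. The first is quantum expansion, and it says that the weights $\ip{v_t}{Zv_t}$ are small for most $t$. The second says that the remaining samples cannot carry much energy in any direction.

\begin{lem}[Quantum expansion]\label{lem:quantum}
With probability at least $1-n^{-10}$, every traceless $p\times p$ matrix $Z$ satisfies
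\[
\sum_t\ip{g_t}{Zg_t}^2\lesssim L^2(\rho p+n)\,\|Z\|_F^2 .
\]
\end{lem}
\begin{proof}
Let $\Lambda$ be the $n\times p^2$ matrix with rows $g_t\otimes g_t-\EE(g_t\otimes g_t)$. For traceless $Z$, the left side equals $|\Lambda\operatorname{vec}Z|^2$, so it suffices to bound $[\Lambda]_q$. By \eqref{eq:decouple}, we may replace $\Lambda$ by the matrix $\widetilde\Lambda$ with rows $g_t\otimes g'_t$.

Conditionally on $G'$, this is a Gaussian matrix, with
\[
\EE_G\,\widetilde\Lambda\widetilde\Lambda^\top=\Psi\circ(G'^\top G'),\qquad\EE_G\,\widetilde\Lambda^\top\widetilde\Lambda=I_p\otimes G'G'^\top ,
\]
where $\circ$ is the entrywise product. Since $\Psi\preceq\rho I_n$, the Schur product theorem shows that the first matrix has norm at most $\rho\max_t|g'_t|^2$. The $L^q$ norm of $\max_t|g_t'|$ is $O(\sqrt{p+L})$. Hence \eqref{eq:nck} gives
\[
[\widetilde\Lambda]_q\lesssim\sqrt L\Big(\sqrt{\rho(p+L)}+[G']_q\Big)\lesssim L\sqrt{\rho p+n}.\qedhere
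\]
\end{proof}

For $I\subset[n]$, let $G_I$ be the submatrix of $G$ with columns in $I$. The next proof follows the chaining method for restricted isometries \cite{RV,KMR}, with covers built by Maurey's empirical method.

\begin{lem}[Small sets of samples]\label{lem:sparse}
Fix $1\le k\le n$. With probability at least $1-n^{-10}$,
\[\max_{|I|\le k}\|G_I\|^2\lesssim L^4(\rho+k).\]
\end{lem}
\begin{proof}
Let $U$ be the set of unit vectors in $\RR^n$ with at most $k$ nonzero entries. We must bound $\sup_{b\in U}|Gb|$. Put $B(b)=\sum_tb_tB_t$ and $\sigma(b)=\|B(b)\|$, so that $Gb=B(b)\gamma$. We have $\EE|Gb|\le\sqrt\rho\,|b|$, and $\gamma\mapsto|B(b)\gamma|$ is $\sigma(b)$-Lipschitz. So for all $b\in\RR^n$ and $s>0$,
\begin{equation}\label{eq:conc}
\Pr\big[\,|Gb|>\sqrt\rho\,|b|+s\,\sigma(b)\big]\le e^{-s^2/2}.
\end{equation}

\emph{Covers.} Let $b\in U$, so that $\sigma(b)\le|b|_1\le\sqrt k$. Let $\xi$ be the random vector equal to $\sqrt k\operatorname{sign}(b_t)e_t$ with probability $|b_t|/\sqrt k$ for each $t$, and equal to $0$ with the remaining probability. Then $\EE\xi=b$ and $\|B(\xi)\|\le\sqrt k$. For independent copies $\xi_1,\dots,\xi_m$ and independent random signs $\epsilon_i$, symmetrization and \eqref{eq:nck} give
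\[
\EE\,\sigma\Big(b-\frac1m\sum_i\xi_i\Big)\le\frac2m\,\EE\Big\|\sum_i\epsilon_iB(\xi_i)\Big\|\lesssim\sqrt{\frac{kL}m}.
\]
There are at most $(2n+1)^m$ possible averages, whatever $b$ is. So $U$ is covered by this many $\sigma$-balls of radius $C\sqrt{kL/m}$. At the cost of doubling the radius, their centers may be taken in $U$. Let $U_j\subset U$ be the set of centers for $m=4^j$, where $0\le j\le J=\lceil\log_2n\rceil$, and put $U_{-1}=\{0\}$.

\emph{Chaining.} For $b\in U$, choose $b^{(j)}\in U_j$ with $\sigma(b-b^{(j)})\lesssim2^{-j}\sqrt{kL}$, and let $b^{(-1)}=0$. The increment $\Delta_j=b^{(j)}-b^{(j-1)}$ satisfies $|\Delta_j|\le2$ and $\sigma(\Delta_j)\lesssim2^{-j}\sqrt{kL}$. As $b$ varies, it takes at most $(2n+1)^{2\cdot4^j}$ values.

Apply \eqref{eq:conc} with $s=C2^j\sqrt L$ to each of these values, for each $j$. With probability at least $1-n^{-10}$, all increments satisfy $|G\Delta_j|\lesssim\sqrt\rho+L\sqrt k$, and also $|\gamma|\lesssim n$. On this event, the remainder satisfies
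\[|G(b-b^{(J)})|\le\sigma(b-b^{(J)})\,|\gamma|\lesssim\sqrt{kL}.\]
Summing over $j$ gives $|Gb|\lesssim L\sqrt\rho+L^2\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}(2)]
Let $\eta=\rho/n+1/p$ and $s=L^2\eta^{1/3}$. The hypotheses give $s\le(2/C_1)^{1/3}\le1$. With probability at least $1-n^{-10}$, we have $|g_t|^2\ge p/2$ for all $t$. Assume this and the conclusion of Lemma~\ref{lem:quantum}.

Let $Z$ be symmetric and traceless with $\|Z\|\le1$, and put $z_t=\ip{v_t}{Zv_t}\in[-1,1]$. Since $\|Z\|_F^2\le p$,
\[
\sum_tz_t^2\le\frac4{p^2}\sum_t\ip{g_t}{Zg_t}^2\lesssim L^2n\eta=\frac{ns^3}{L^4}.
\]
So the set $I=\{t:|z_t|>s\}$ has at most $k:=\min\{n,\lceil Cns/L^4\rceil\}$ elements. This $k$ is deterministic and does not depend on $Z$. Assume also the conclusion of Lemma~\ref{lem:sparse} for this $k$. Splitting the sum that defines $\cK(Z)$ according to $I$ gives
\[
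\|\cK(Z)\|\le s\|M\|+\frac2n\|G_I\|^2\le s\|M\|+\frac{CL^4(\rho+k)}n\lesssim s\,(1+\|M\|).
\]
In the last step we used $L^4\rho/n\le L^4\eta=s^3/L^2\le s$. It follows that $\tau(\vec v)\lesssim s(1+\|M\|)$. The implied constant does not grow with $C_1$, so this is at most $1/2$ when $\|M\|\le2$ and $C_1$ is large enough.
\end{proof}

\subsection{Balancedness}

It remains to prove Theorem~\ref{thm:balance}. The bound on $S$ is an iterated Khintchine inequality in the manner of \cite{HP}.

\begin{lem}\label{lem:S}
We have $[GG^\top-nI_p]_q\lesssim L(\sqrt{\rho n}+\kappa)$.
\end{lem}
\begin{proof}
By \eqref{eq:decouple}, it suffices to bound $H=GG'^\top$. Conditionally on $G'$,
\[
\EE_GH^\top H=G'\Psi G'^\top\preceq\rho\,G'G'^\top,\qquad\EE_GHH^\top=\sum_kA_kG'^\top G'A_k^\top=R^\top R,
\]
where $R$ is the $Np\times p$ matrix obtained by stacking the blocks $G'A_k^\top$. Thus \eqref{eq:nck} gives
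\begin{equation}\label{eq:H}
[H]_q\lesssim\sqrt L\,\big(\sqrt\rho\,[G']_q+[R]_q\big).
\end{equation}

The matrix $R$ is itself Gaussian. Write $R=\sum_l\gamma'_lR_l$, where $R_l$ stacks the blocks $A_lA_k^\top$. By \eqref{eq:AB},
\[\EE R^\top R=\sum_kA_k\Psi A_k^\top\preceq\rho nI_p.\]
For the other variance, identify $\RR^{Np}$ with the $p\times N$ matrices $X$, whose columns we call $X_k$. Then $\|\EE RR^\top\|^{1/2}$ is the norm of the linear map $X\mapsto(R_l^\top X)_{l\le N}$. Pairing this map with another $p\times N$ matrix $Y$ gives
\[
\sum_{k,l}\ip{Y_l}{A_kA_l^\top X_k}=\sum_t\tr\big(Y^\top B_tX^\top B_t\big)=\sum_t\tr\big((B_tX^\top)(B_tY^\top)\big).
\]
By Cauchy--Schwarz and the last identity in \eqref{eq:AB}, this is at most
\[
\Big(\sum_t\|B_tX^\top\|_F^2\Big)^{1/2}\Big(\sum_t\|B_tY^\top\|_F^2\Big)^{1/2}\le\kappa\,\|X\|_F\|Y\|_F .
\]
So $[R]_q\lesssim\sqrt L(\sqrt{\rho n}+\kappa)$ by \eqref{eq:nck}. Substituting this and $[G']_q\lesssim\sqrt{Ln}$ into \eqref{eq:H} completes the proof.
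\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
The first bound follows from Lemma~\ref{lem:S} and Markov's inequality. Since $n\ge C\nu L^2$, it implies $\|S\|\le2$.

For the second bound, let $C_2$ be a large constant. If $p\le C_2L$, apply Lemma~\ref{lem:bernstein} with $s=C\sqrt{\kappa L/n}\le1$ to $M$ and to $S$ separately. Both are then within $O(s)$ of $I_p$ with the required probability.

Now let $p>C_2L$, and put $\chi_t=|g_t|^2/p-1$. Choose $\beta=C\sqrt{L/p}$ so that $\Pr[|\chi_t|>\beta]\le n^{-22}$. For $C_2$ large enough, $\beta\le1/2$. Define
\[
\phi_t=\Big(\frac p{|g_t|^2}-1\Big)\mathbf 1\{|\chi_t|\le\beta\},\qquad\text{so that }|\phi_t|\le2\beta .
\]
With probability at least $1-n^{-21}$, no indicator vanishes, and then $M-S=\frac1n\sum_t\phi_tg_tg_t^\top$. We distinguish two cases.

\textbf{Case 1:} $\kappa p>n$. Then
\[\|M-S\|\le2\beta\|S\|\lesssim\sqrt{L/p}\le\sqrt{\kappa L/n}.\]

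\textbf{Case 2:} $\kappa p\le n$. By rotation invariance, $\EE\phi_tg_tg_t^\top=\mu I_p$, where
\[\mu=-\EE\big[\chi_t\mathbf 1\{|\chi_t|\le\beta\}\big]=\EE\big[\chi_t\mathbf 1\{|\chi_t|>\beta\}\big].\]
Since $\EE\chi_t^2=2/p\le1$, Cauchy--Schwarz gives $|\mu|\le n^{-11}$. For each unit vector $u$, the variable $\phi_t\ip u{g_t}^2$ has subexponential norm $O(\beta)$. Apply Lemma~\ref{lem:bernstein} with $s=C\sqrt{\kappa p/n}$. Except with probability $2e^{-p}\le n^{-10}$,
\[
\Big\|\frac1n\sum_t\phi_tg_tg_t^\top\Big\|\lesssim\beta\sqrt{\frac{\kappa p}n}+n^{-11}\lesssim\sqrt{\frac{\kappa L}n}.\qedhere
\]
\end{proof}

\appendix

\section{The dependence parameters}\label{sec:parameters}

\begin{lem}\label{lem:parameters}
In the Gaussian model, $\rho\ge p$ and $\kappa\le\rho p$. If $g_1,\dots,g_n$ are consecutive terms of a stationary sequence, then $\kappa\le\rho$.
\end{lem}
\begin{proof}
The diagonal entries of $\Psi$ equal $p$, so $\rho\ge p$. Next, $\kappa$ is the maximum of $\Var(\tr X^\top G)$ over $p\times n$ matrices $X$ with $\|X\|_F=1$. Let $X^{(i)}\in\RR^n$ be the rows of $X$. The covariance matrices of the rows of $G$ sum to $\Psi$, so each is at most $\rho I_n$. The triangle inequality in $L^2$ then gives
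\[\Var(\tr X^\top G)\le\rho\Big(\sum_i|X^{(i)}|\Big)^2\le\rho p.\]

In the stationary case, write $\EE g_sg_t^\top=\int e^{i(s-t)\omega}\,dF(\omega)$, where $F$ is a measure with positive semidefinite Hermitian values. Let $X_t$ be the columns of $X$, and put $\widehat X(\omega)=\sum_te^{-it\omega}X_t$. Since $dF\preceq(\tr dF)\,I_p$,
\[
\Var(\tr X^\top G)=\int\widehat X^*\,dF\,\widehat X\le\int|\widehat X|^2\,\tr dF=\sum_i\ip{X^{(i)}}{\Psi X^{(i)}}\le\rho.\qedhere
\]
\end{proof}

Finally, we verify the claim in Example~\ref{exa:ar}. Condition on $(R_t)$, and put $r_t^2=\sum_{j<t}a^{2j}R_{t-j}^2$. Then \eqref{eq:model} holds with $\EE g_sg_t^\top=K_{st}I_p$, where $K$ is the correlation matrix given by $K_{st}=a^{t-s}r_s/r_t$ for $s\le t$. With probability at least $1-1/n$, every $R_t$ lies in $[n^{-2/\alpha},n^{2/\alpha}]$. On this event,
\[|K_{st}|\le\min\big\{1,\ |a|^{|t-s|}\,n^{1/2+4/\alpha}\big\}.\]
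Bounding $\kappa=\|K\|$ by the largest absolute row sum gives $\kappa\lesssim L/(\alpha(1-|a|))$.

\end{document}
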